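\documentclass[12pt,reqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\A}{\mathcal{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ct}{\mathbb{C}[[t]]}
\newcommand{\CM}{C_M^\infty[[t]]}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\ft}{\frac{1}{t}}
\newcommand{\pa}{\partial}
\newcommand{\tZ}{\widetilde Z}

\begin{document}

\title{Polarized deformation quantization with singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
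\maketitle

\begin{abstract}
Let $\omega$ be a formal deformation of a symplectic form and $\OO$ the sheaf
of first integrals of a polarization of $\omega$, which may have elliptic,
hyperbolic and focus-focus singularities of any corank. Under a properness
condition on the singular set, we embed $\OO$ as a commutative subalgebra in the
star-product of Fedosov class $\ft[\omega]$. We classify the polarized
quantizations of $\OO$ and compute their Fedosov classes. In particular, every
proper integrable system with nondegenerate singularities can be quantized.

For arbitrary singularities this fails even locally. We give two Poisson
commuting polynomials on $\C^4$, defining a flat map, which have no commuting
lifts to the formal Weyl algebra. This answers a question of Garay and van
Straten.
\end{abstract}

\section{Introduction}

Fix a real symplectic manifold $(M,\omega_0)$ of dimension $2n$ and a closed
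complex two-form $\omega=\omega_0+t\omega_1+\cdots$ on it. We write
$\{\cdot,\cdot\}$ for the bracket which $\omega$ defines on the sheaf $\CM$ of
series of complex valued functions, and $f^0$ for the value of a series $f$ at
$t=0$. Star-products on $\CM$ are given by bidifferential operators and satisfy
$[f,g]=t\{f,g\}$ modulo $t^2$. Equivalences are isomorphisms given by
differential operators and equal to the identity modulo $t$. Up to equivalence,
a star-product $\A$ is determined by its Fedosov class
$\theta(\A)\in\ft[\omega_0]+H^2(M,\Ct)$.

Bressler and Donin, \cite{BD}, showed that the functions constant along a good
polarization of $\omega$ form a commutative subalgebra in a star-product of class
$\ft[\omega]$. Their polarizations are subbundles of the complexified tangent
bundle. This leaves out all integrable systems $M\to\R^n$ with $M$ compact, since
such a map has critical points. We shall admit the following singularities.

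A {\em chart} is a set $z=(x_1,\dots,x_n,y_1,\dots,y_n)$ of local sections of
$\CM$ with $\{x_i,y_j\}=\delta_{ij}$ and $\{x_i,x_j\}=\{y_i,y_j\}=0$, together
with a subset $I\subset\{1,\dots,n\}$. We put
$$
q_i=x_iy_i\quad\mbox{for } i\in I,\qquad q_i=y_i\quad\mbox{for } i\notin I .
$$
If $I=\emptyset$, the chart is {\em regular}, and no reality condition is
imposed. Otherwise we require that $x_i^0,y_i^0$ be real for $i\notin I$, and that
each $i\in I$ be of one of three types:
\begin{itemize}
\item {\em hyperbolic}: $x_i^0$ and $y_i^0$ are real;
\item {\em elliptic}: $y_i^0=\sqrt{-1}\,\overline{x_i^0}$;
\item a member of a {\em focus-focus} pair $\{i,j\}\subset I$:
$x_j^0=\overline{x_i^0}$ and $y_j^0=\overline{y_i^0}$.
\end{itemize}
These are Williamson's normal forms, written in complex linear coordinates.

\begin{definition}\label{defpol}
A {\em nondegenerate polarization} of $\omega$ is a subsheaf $\OO\subset\CM$
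which, near each point, is the Poisson centralizer of the functions
$q_1,\dots,q_n$ of some chart. Its {\em singular set} $Z$ is, in a chart, the
union of the submanifolds $Z_i=\{x_i^0=y_i^0=0\}$, $i\in I$.

We call $\OO$ {\em tame} if it has global sections $F=(F_1,\dots,F_{n'})$ such
that $F^0$ is real, $F^0|_Z:Z\to\R^{n'}$ is proper, and the matrix
$(\pa F_k/\pa q_i)^0$ has rank $n$ at the points of $Z$.
\end{definition}

The derivatives $\pa/\pa q_i$ are defined in Lemma \ref{lemO}. Tameness is no
condition when $Z=\emptyset$.

A chart $z$ defines a Moyal star-product $\A_z$, in which the $q_i$ commute.
Functional calculus in the $q_i$ gives an embedding of algebras
$\iota_z:\OO\to\A_z$, see (\ref{iota}).

\begin{definition}\label{defq}
A {\em polarized quantization} of $(M,\omega,\OO)$ is a star-product $\A$ with a
homomorphism of sheaves of $\Ct$-algebras $\iota:\OO\to\A$, such that the pair
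$(\A,\iota)$ is locally equivalent to pairs $(\A_z,\iota_z)$. Equivalences of
pairs are required to commute with $\iota$.
\end{definition}

Thus $\iota(u)=u$ modulo $t$, and $\iota(\OO)$ is a maximal commutative
subalgebra. Our main result is the following (cf.\ Theorems \ref{thmglue} and
\ref{thmclass}).

\begin{thm}\label{th1}
Every tame nondegenerate polarization $\OO$ of $\omega$ has a polarized
quantization $(\A,\iota)$ with $\theta(\A)=\ft[\omega]$. If $Z=\emptyset$, one can
take for $\iota$ the inclusion $\OO\subset\CM$.
\end{thm}

A good polarization in the sense of \cite{BD} is covered by regular charts,
because the $2n$ functions in its definition have constant brackets. So the case
$Z=\emptyset$ is Theorem 1.2 of \cite{BD}, which in turn extends the theorem of
Reshetikhin and Yakimov, \cite{RY}, on Lagrangian fibre bundles. The later
classification by Donin, \cite{Do}, and the construction of Wang and Yau,
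\cite{WY}, also concern polarizations without singularities.

\begin{corollary}\label{cor1}
Let $F=(F_1,\dots,F_n):M\to\R^n$ be a smooth integrable system on $(M,\omega_0)$.
Suppose that all its singular points are nondegenerate and that $F$ is proper on
the set of these points. Then each star-product of class $\ft[\omega_0]$ contains
pairwise commuting elements $\widehat F_k=F_k+O(t)$.
\end{corollary}

No torus symmetry and no condition on the topology of the singular fibres is
assumed. The closest earlier result we know is that of Garay and van Straten,
\cite{GS}. They quantize an integrable system on flat space provided that a certain
module $H^2(F)$, which contains the obstructions, has no torsion. Sharygin and
Talalaev, \cite{ST}, expressed these obstructions through Hochschild cohomology.
For toric systems even commuting Toeplitz operators exist, \cite{CPV}. All our
statements are formal in $t$.

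The proof glues Moyal charts, as in Deligne's treatment \cite{De}. On
$M\setminus Z$ there is a canonical gluing. It does not extend across hyperbolic
and focus-focus points, the discrepancy being a series $S(q)=\frac{t}{48q}+\cdots$
with poles along the singular fibres. This series is the formal counterpart of
the Gamma factors in the connection formulas of Colin de Verdi\`ere and Parisse,
\cite{CP}, and V\~u Ng\d{o}c, \cite{Vu}, where the operators are given in advance.
Our main step is to show that its poles can be cancelled globally.

The next result describes all polarized quantizations of $\OO$.

\begin{thm}\label{th2}
Let $\OO$ be as in Theorem \ref{th1}. There is a bijection
$(\A,\iota)\mapsto\cl(\A,\iota)$ from the equivalence classes of polarized
quantizations to $H^1(M,\OO/\Ct)$ such that
\begin{equation}\label{formula}
\theta(\A)=\ft[\omega]+\delta\cl(\A,\iota),
\end{equation}
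where $\delta$ is the connecting map to $H^2(M,\Ct)$. A star-product $\A$ occurs
in a polarized quantization of $\OO$ if and only if $\theta(\A)-\ft[\omega]$ has
zero image in $H^2(M,\OO)$.
\end{thm}

For polarizations without singularities, \cite{BD} and \cite{Do} express
$\theta(\A)$ through an extension class and half of a Chern class, and \cite{Do}
also lets $\OO$ vary. Here $\OO$ is fixed. No Chern class appears in
(\ref{formula}) because $\cl$ is measured from the quantization of
Theorem \ref{th1}.

Garay and van Straten ask in \cite{GS} whether every polynomial integrable system
has a quantization. The corresponding question for Poisson commutative subalgebras
is the subject of \cite{ST}. The answer is negative, so some restriction on the
singularities in Theorem \ref{th1} is unavoidable.

\begin{thm}\label{th3}
The polynomials
\begin{align*}
f&=x_1(7x_2-3x_1)\,y_1+x_2(2x_2-8x_1)\,y_2,\\
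g&=x_1(x_1+x_2)^4\bigl((3x_2-7x_1)\,y_1+(2x_1-8x_2)\,y_2\bigr)^3
\end{align*}
Poisson commute and define a flat map $\C^4\to\C^2$. There are no commuting elements
$\hat f=f+O(t)$, $\hat g=g+O(t)$ in the Moyal algebra $\C[[x,y,t]]$. Consequently
there are none with polynomial coefficients, and none with holomorphic or smooth
coefficients on any neighborhood of the origin, for any star-product.
\end{thm}

We know of no earlier example of this kind. Two degrees of freedom is the least
possible number. By \cite{GS}, the module $H^2$ of this system must have torsion.

Section 2 contains the classical local theory. In Section 3 we compare the Moyal
models of different charts, cancel the poles, and glue. The Fedosov class is computed
in Section 4, which completes the proofs of Theorems \ref{th1} and \ref{th2} and
of Corollary \ref{cor1}. Section 5, which can be read independently, proves
Theorem \ref{th3}.

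\section{Nondegenerate polarizations}

\subsection{Conventions and a division lemma}

In Sections 2--4, $\OO$ is a nondegenerate polarization, and all charts are charts
in which $\OO$ is the centralizer of the $q_i$. For a point $p$ of a chart we put
$I(p)=\{i\in I;\ p\in Z_i\}$. A {\em block} of a chart is the set of variables
belonging to a focus-focus pair or to a single index outside such pairs.

Smoothness, flatness (vanishing to infinite order) and estimates are understood for
each coefficient of a series in $t$, on neighborhoods which do not depend on the
coefficient. If $G$ is a tuple of series and $G^0$ takes values in a real vector
space, then $v(G)$, for smooth $v$, is defined by Taylor expansion around $G^0$.
The operator $\sum_\gamma\frac{1}{\gamma!}(z-z^0)^\gamma\pa_{z^0}^\gamma$ is an
automorphism of the commutative algebra $\CM$ taking $z^0$ to $z$. So, when working
in one chart, we may suppose that $z=z^0$.

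Call a function on a dense open set {\em meromorphic} if near each point it is a
quotient $h/P$ of smooth functions, where $P$ is flat at no point. At each point
such a function has a Taylor expansion in the fraction field of the ring of formal
power series.

\begin{lemma}\label{lemdiv}
a) If $P$ is a polynomial in some local coordinates and all Taylor expansions of
$h/P$ are power series, then $h/P$ is smooth.

b) A meromorphic function with zero differential extends to a locally constant
function.
\end{lemma}

\begin{proof}
Part a) is the division theorem, \cite[Ch.~VI]{Ma}: a smooth function is divisible
by a real analytic one if it is formally divisible at every point. For complex $P$,
apply it to $h\overline P/|P|^2$.

In b), the Taylor expansion at $p$ is a constant $c(p)$. Hence
$\pa^\gamma h=c\,\pa^\gamma P$ everywhere, for all $\gamma$. Near any point some
$\pa^\gamma P$ does not vanish, so $c$ is smooth. Its differential vanishes on a
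dense set.
\end{proof}

\subsection{Sections of $\OO$}

\begin{lemma}\label{lemO}
a) In any chart there are commuting derivations $\pa_i=\pa/\pa q_i$ of $\OO$ such
that $du=\sum_i\pa_iu\,dq_i$. In particular, $\OO$ is Poisson commutative.

b) In a chart with $I\neq\emptyset$, each point $p$ has arbitrarily small compact
neighborhoods with the following property. The neighborhood is a finite union of
compact sets, called {\em sectors}, each of which contains $p$ and is the closure of
its interior. On each sector, any section of $\OO$ defined near the neighborhood has
the form $v(q)$ with $v$ smooth.
\end{lemma}

\begin{proof}
Suppose $z=z^0$, and let $u\in\OO$.

a) For $i\notin I$ we have $u_{x_i}=0$, and we put $\pa_iu=u_{y_i}$. For $i\in I$ we
have $x_iu_{x_i}=y_iu_{y_i}$, and we put $\pa_iu=u_{y_i}/x_i=u_{x_i}/y_i$. Rings of
formal power series are factorial, and $x_i,y_i$ are coprime at each point. So
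$\pa_iu$ is smooth by Lemma \ref{lemdiv}. The Hamiltonian fields of the $q_j$
preserve $du$ and the $dq_i$, and the $dq_i$ are independent on a dense set. Hence
$\pa_iu\in\OO$. The $\pa_i$ commute because $d^2u=0$.

b) We treat the blocks one at a time, the other variables being parameters. If the
indices of a block are not in $I(p)$, its functions $q_i$ define a submersion whose
fibres are the orbits, and the claim is clear. For a hyperbolic block vanishing at
$p$, take the box $|x|,|y|\le r$. On its half $\pm x\geq0$ one has
$u(x,y)=u(\pm r,\pm xy/r)$. For a focus-focus block, with complex coordinates $x,y$,
one has $u(x,y)=u(r,xy/r)$ on the whole box. The elliptic blocks are treated last,
by Whitney's theorem that a smooth even function is a smooth function of the square,
\cite{W2}.
\end{proof}

By a), $Z$ is the set where the differentials of the leading terms of $\OO$ span a
space of dimension less than $n$. So it does not depend on the charts.

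\subsection{Change of chart}

A {\em flip} replaces $(x_i,y_i)$ by $(y_i,-x_i)$ in a hyperbolic or focus-focus
block. It changes the sign of $q_i$.

\begin{lemma}\label{lemchange}
Let $z,z'$ be charts at $p$. After renumbering $z'$ and applying flips to it, one has
$I'(p)=I(p)$, the types agree, and for each $i\in I(p)$:

a) near $p$, the function $q_i'-q_i$ is divisible in $\OO$ by every power of $q_i$;

b) at $p$, the differentials of $x_i'^0$ and $y_i'^0$ are proportional to those of
$x_i^0$ and $y_i^0$, respectively;

c) near $p$, one has $\{x_i'^0=0\}=\{x_i^0=0\}$ and $\{y_i'^0=0\}=\{y_i^0=0\}$.
\end{lemma}

\begin{proof}
Suppose $z=z^0$. Let $R$ be the ring of Taylor series at $p$, with $t$ among the
variables. Fix $i\in I'(p)$, and put $D=\{\cdot,q'_i\}$ and $D_j=\{\cdot,q_j\}$. In the
coordinates $z'$, the derivation $D$ of $R$ is diagonal with integer weights. Also
$D=\sum u_jD_j$, where $u_j=\pa_jq_i'$ and $Du_j=0$.

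If $j\notin I(p)$, there is $\vartheta\in R$ with $D_k\vartheta=\delta_{jk}$, namely
$x_j$, $\log x_j$ or $-\log y_j$. Then $D\vartheta=u_j$ and $D^2\vartheta=0$, so
$u_j=0$ in $R$. If $j\in I(p)$, then $Dx_j=u_jx_j$. A nonzero component of $x_j$ of
weight $w$ is therefore killed by $u_j-w$. Since $R$ is a domain, $u_j=w\in\Z$. On the
cotangent space of $R$ the operator $D$ has rank two and nonzero eigenvalues $\pm1$.
Hence $D=\pm D_j$ for a single $j\in I(p)$, and $q_i'=\pm q_j+c(t)$ in $R$. The ideal
generated by the image of $D$ equals both $(x_i',y_i')$ and $(x_j,y_j)$. It contains
$c(t)$, so $c=0$.

By symmetry, $i\mapsto j$ is a bijection $I'(p)\to I(p)$. It respects types and pairs,
as one sees by conjugating the Taylor series of $q_j^0$, and the sign is $+$ for
elliptic indices. So we may arrange that $q_i'=q_i$ in $R$. Then $x_i'$ and $y_i'$ have
weights $1$ and $-1$ for $D_i$, which gives b).

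The same argument applies at the points of $Z_i'$ and of $Z_i$ near $p$. The index and
the sign are read off from the values of continuous functions such as $u_j^0$, so they
do not change. Thus $Z_i'=Z_i$ near $p$, and $q_i'-q_i$ is flat along $Z_i$. All the
sections $\pa^\gamma(q_i'-q_i)$ of $\OO$ then vanish on $Z_i$. A point with $q_i=0$ is
joined to $Z_i$, by scaling its block, along a path on which $q$ is constant. So these
sections vanish on $\{q_i=0\}$, and $q_i'-q_i$ is flat there. Now a) follows from
Lemma \ref{lemdiv}.

For elliptic $i$ all four sets in c) equal $Z_i$. Otherwise, by a), the manifold
$\{y_i'^0=0\}$ lies in $\{x_i=0\}\cup\{y_i=0\}$. By b) it meets $\{x_i=0\}$
transversally, hence along $Z_i$ only. So it lies in $\{y_i=0\}$. The other inclusions
are obtained in the same way.
\end{proof}

\section{Construction of the polarized star-product}

\subsection{Weyl calculus}

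For a chart $z$, let $\A_z$ be the sheaf $\CM$ with the product
$$
f\star g=\mathrm{mult}\circ\exp\Bigl(\frac t2\sum_i
(\pa_{x_i}\otimes\pa_{y_i}-\pa_{y_i}\otimes\pa_{x_i})\Bigr)(f\otimes g).
$$
A series of polydifferential operators which vanishes on polynomials in $z$ is zero.
Hence equivalences and $\Ct$-linear differential derivations defined on $\A_z$ are
determined by their values on $z$. We recall a standard fact in the form we need.

\begin{lemma}\label{lemweyl}
Let $\A=(\CM,*)$ be a star-product in which $[z_a,z_b]=t\{z_a,z_b\}$ for all components
of $z$. There is a unique equivalence $W:\A_z\to\A$ fixing these components. It is
\begin{equation}\label{weyl}
W=\sum_\gamma c_\gamma\,\pa_z^\gamma,\qquad
c_\gamma(p)=\frac1{\gamma!}\bigl(\mathrm{Sym}_*(z-z(p))^\gamma\bigr)(p),
\end{equation}
where $\mathrm{Sym}_*$ is the symmetrized $*$-product. If $\A$ is the Moyal product of
another chart, then $W=1$ modulo $t^2$.
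\end{lemma}

\begin{proof}
The coefficient of $t^k$ in a $*$-product of any number of factors involves a number of
derivatives bounded in terms of $k$. Only terms in which every factor is differentiated
contribute to $c_\gamma$. So $c_\gamma\to0$ in the $t$-adic topology, and $c_\gamma$
depends on $z$ only through $dz$. By Taylor's formula, $W$ sends a polynomial in $z$ to
its $*$-symmetrization. It is therefore multiplicative on polynomials, hence everywhere.
The last claim holds because symmetrized Moyal products agree with ordinary products
modulo $t^2$.
\end{proof}

\subsection{The regular part}

Let $\FF=\{f\in\CM;\ \{f,\OO\}\subset\OO\}$. In a regular chart,
$\FF=\OO\oplus\bigoplus_i\OO x_i$. The $k$-th term of the Moyal product contains $k$
derivatives in $x$. So for $u,u'\in\OO$ and $f,f'\in\FF$,
\begin{equation}\label{reg}
u\star u'=uu',\qquad u\star f+f\star u=2uf,\qquad [f,f']=t\{f,f'\}.
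\end{equation}
Let $\zeta,\zeta'$ be regular charts. The components of $\zeta'$ lie in $\FF$, so
Lemma \ref{lemweyl} gives an equivalence $T_{\zeta\zeta'}:\A_{\zeta'}\to\A_\zeta$. By
(\ref{weyl}) and the first identity of (\ref{reg}), it is the identity on $\OO$. By the
second, it is the identity on $\FF$. Uniqueness now shows that the $T_{\zeta\zeta'}$ form
a cocycle.

They glue the $\A_\zeta$ into a sheaf of algebras $\KK$ containing $\FF$. It is defined on
all of $M\setminus Z$, since the regular charts (\ref{angles}) below cover this set. The
sheaf $\KK$ is a form of the familiar quantization by operators on half-densities.

\subsection{The local models}

Let $z$ be any chart and $\epsilon\in\{-1,0,1\}^I$. Replacing $(x_i,y_i)$, for $i\in I$, by
\begin{equation}\label{angles}
(\vartheta_{i,\epsilon},\,q_i),\qquad
\vartheta_{i,\epsilon}=\frac{1+\epsilon_i}{2}\log x_i-\frac{1-\epsilon_i}{2}\log y_i,
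\end{equation}
we get a regular chart near every point where the logarithms actually occurring are defined.
Since $q_i$ has degree at most two, $[q_i,\cdot]=t\{q_i,\cdot\}$ in $\A_z$. Different pairs
depend on different variables. So the new coordinates satisfy the canonical relations in $\A_z$,
and Lemma \ref{lemweyl} gives an equivalence
$$
\kappa_{z,\epsilon}:\KK\to\A_z
$$
which fixes them. It does not depend on the branches of the logarithms. We write $\kappa_z$ and
$\vartheta_i$ when $\epsilon=0$. The map $\kappa_z$ is defined on the dense set where
$q_i^0\ne0$ for all $i\in I$, and it is unchanged by flips.

By (\ref{weyl}), all $\kappa_{z,\epsilon}$ have the same restriction to $\OO$, namely
\begin{equation}\label{iota}
\iota_z(u)=\sum_\gamma c_\gamma\,\pa^\gamma u,\qquad
c_\gamma(p)=\frac1{\gamma!}\,(q-q(p))^{\star\gamma}(p).
\end{equation}
For $q=xy$ one has
\begin{equation}\label{qstar}
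q\star v(q)=qv-\frac{t^2}{4}(v'+qv'').
\end{equation}
So the $c_\gamma$ are polynomials in $q$ and $t^2$, homogeneous of degree $|\gamma|$ in $(q,t)$.
By Lemma \ref{lemO}, formula (\ref{iota}) makes sense on the whole chart, including $Z$. By
continuity it defines a homomorphism $\iota_z:\OO\to\A_z$. It is the identity modulo $t^2$, and
its image is the subsheaf $\OO$, which is the centralizer of the $q_i$ in $\A_z$.

At a singular point $\iota_z$ is not the restriction of an equivalence. Indeed, by (\ref{qstar})
the coefficient of $t^2$ in $q^{\star k}$ is $-\frac1{24}k(k-1)(2k-1)q^{k-2}$. If a differential
operator is applied to $(xy)^k$, the Taylor coefficient of $(xy)^{k-2}$ is a polynomial in $k$
divisible by $k^2$. This is why $\iota$ is part of the data in Definition \ref{defq}.

\begin{lemma}\label{lemS}
There is a universal odd series $S(q)=\sum_{k\ge1}s_k(t/q)^{2k-1}$ such that
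\begin{equation}\label{stirling}
\kappa_{z,\epsilon}=\kappa_z\circ\exp\ad\Bigl(\sum_{i\in I}\epsilon_iS(q_i)\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
By the homogeneity and parity of the $c_\gamma$, for $i\in I$ we have
$$
\iota_z^{-1}(\log q_i)=\log q_i+\sum_{k\geq1}b_k(t/q_i)^{2k}
$$
with universal constants $b_k$. (One finds $b_1=1/24$.) Put $s_k=b_k/(4k-2)$. Then
$\iota_z(\log q_i-2tS'(q_i))=\log q_i$. Since
$\vartheta_{i,\epsilon}=\vartheta_i+\frac12\epsilon_i\log q_i$, the right hand side of
(\ref{stirling}) sends $\vartheta_{i,\epsilon}$ to
$$
\kappa_z\bigl(\vartheta_i+\tfrac12\epsilon_i\log q_i-t\epsilon_iS'(q_i)\bigr)
=\vartheta_{i,\epsilon}.
$$
It fixes the remaining coordinates too, so it equals $\kappa_{z,\epsilon}$.
\end{proof}

\subsection{Comparison of two charts}

Let $\MM$ be the sheaf of sections of $\OO$ defined on dense open subsets, two of them being
identified if they agree where both are defined. For a point $p$ of a chart $z$, define a germ
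$\sigma_z(p)\in t\MM_p$ by
\begin{equation}\label{sigma}
\sigma_z(p)=\sum_{i\in I:\ y_i^0(p)=0\ne x_i^0(p)}S(q_i)
\ -\sum_{i\in I:\ x_i^0(p)=0\ne y_i^0(p)}S(q_i).
\end{equation}
Elliptic indices never contribute. Since $S$ is odd, flips do not change $\sigma_z(p)$.

\begin{propn}\label{propcomp}
Let $z,z'$ be charts at $p$. Then
$$
\Phi=\kappa_z\circ\exp\ad\bigl(\sigma_z(p)-\sigma_{z'}(p)\bigr)\circ\kappa_{z'}^{-1}
$$
extends to an equivalence $(\A_{z'},\iota_{z'})\to(\A_z,\iota_z)$ on a neighborhood of $p$, and
$\Phi=1$ modulo $t^2$.
\end{propn}

\begin{proof}
All claims hold on a dense set, so it suffices to show that the coefficients of $\Phi$ are smooth.
Normalize $z'$ as in Lemma \ref{lemchange}. Define $\epsilon^+,\epsilon^-\in\{\pm1\}^I$ as follows.
For $i\in I(p)$ put $\epsilon_i^\pm=\pm1$. For the other $i\in I$, let both $\epsilon_i^+$ and
$\epsilon_i^-$ be $1$ if $x_i^0(p)\ne0$, and $-1$ otherwise. Define $\epsilon'^\pm$ for $z'$ by the
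same rule, and put
$$
\Phi^\pm=\kappa_{z,\epsilon^\pm}\circ\kappa_{z',\epsilon'^\pm}^{-1}.
$$
For $i\in I(p)$, the difference $S(q_i)-S(q_i')$ is smooth near $p$ by Lemma \ref{lemchange} a). If
$q_i^0(p)\neq0$, then $S(q_i)$ itself is smooth, and the same holds for $z'$. So (\ref{stirling})
gives
\begin{equation}\label{twoways}
\Phi=\exp\ad(\iota_zu^+)\circ\Phi^+=\exp\ad(\iota_zu^-)\circ\Phi^-,\qquad u^\pm\in t\OO_p.
\end{equation}

Let $X=\prod_{i\in I(p)}x_i^0x_i'^0$ and $Y=\prod_{i\in I(p)}y_i^0y_i'^0$. The operator $\Phi^+$ is
composed of equivalences (\ref{weyl}), and their inverses, between four charts: $z$, $z'$, and the
regular charts given by $\epsilon^+$ and $\epsilon'^+$. Near $p$, the differentials of all these
coordinates and the dual vector fields have coefficients in $C^\infty[1/X][[t]]$. This ring is stable
under differentiation, so it contains the coefficients of $\Phi^+$. By (\ref{twoways}) it contains
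those of $\Phi$. Using $\Phi^-$, we see that they also lie in $C^\infty[1/Y][[t]]$.

By Lemma \ref{lemchange} b), near $p$ the differential of any factor of $X$ is independent of the
differential of any factor of $Y$. So the Taylor series of $X$ and $Y$ are coprime at every point near
$p$. Hence all Taylor expansions of the coefficients of $\Phi$ are power series. Finally, up to an
invertible factor, $XY$ is the polynomial $\prod_{i\in I(p)}(x_i^0y_i^0)^2$. So Lemma \ref{lemdiv} a)
applies.
\end{proof}

\subsection{Cancelling the poles}

From now on $\OO$ is tame, and $F$ is as in Definition \ref{defpol}. Put $\QQ=t\MM/t\OO$. The germs
$\sigma_z(p)$ do not fit together into a section of $\QQ$ near a non-elliptic $Z_i$, because they are
switched off on $Z_i$ and have opposite signs on the two branches of $\{q_i^0=0\}$. We are going to
correct this in all charts at once.

Let $\tZ$ be the set of pairs consisting of a point $p$ and the Taylor series at $p$ of a function
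$\pm q_i$, with $i\in I(p)$ not elliptic. Over a chart, $\tZ$ is the disjoint union of two {\em sheets}
for each non-elliptic $i\in I$, both being copies of $Z_i$. By Lemma \ref{lemchange}, $\tZ$ is a manifold,
properly immersed in $M$. To the two sheets we attach the local data
$$
(a,\Lambda^+,\Lambda^-)=(q_i,\{y_i^0=0\},\{x_i^0=0\})\quad\mbox{and}\quad
(-q_i,\{x_i^0=0\},\{y_i^0=0\}).
$$
In these terms, $\sigma_z(p)$ is the sum of the $S(a)$ over those sheets for which
$p\in\Lambda^+\setminus Z_i$.

Extend the immersion to a local diffeomorphism $\pi:N\to M$, where $N$ is a neighborhood of $\tZ$ in its
normal bundle. We pull back $\OO$, $F$ and the local data to $N$. Fix $c\in\R^{n'}$. The set
$K=\tZ\cap\{F^0=c\}$ is compact. By Lemma \ref{lemchange} we can cover $K$ by finitely many small open
subsets of $N$, with local data $(a_\mu,\Lambda^+,\Lambda^-)$, so that on the overlaps the $\Lambda^\pm$
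agree, $a_\mu/a_{\mu'}$ is smooth and invertible, and $a_\mu-a_{\mu'}$ is divisible by all powers of
$a_\mu$. Near $K$, the $\Lambda^\pm$ are then closed submanifolds which meet along $\tZ$. Put
$\Sigma=\Lambda^+\cup\Lambda^-$.

Near a point of $K$, on each sector $F^0$ is the composition of $q^0$ with an immersion. So $q^0$, and
with it the leading term of any section of $\OO$, is constant on $\{F^0=c\}$ near this point. This has
two consequences. First,
\begin{equation}\label{fibre}
\{F^0=c\}\subset\Sigma\quad\mbox{near } K.
\end{equation}
Second, the image of the matrix $(\pa F/\pa q)^0$ takes finitely many values along $K$. So a generic real
linear projection $G=(G_1,\dots,G_n)$ of $F$ has $(\pa G/\pa q)^0$ invertible near $K$.

\begin{lemma}\label{lemwhitney}
There is a section $a$ of $\OO$ near $K$ such that all $a-a_\mu$ are flat along $\Sigma$.
\end{lemma}

\begin{proof}
We adapt the proof of Whitney's extension theorem, \cite{W1}. By Lemma \ref{lemO} b) and the inverse
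function theorem, a compact neighborhood of $K$ is a finite union of sectors $P_\mu$, on each of which one
of our local sections, renamed $a_\mu$, equals $v_\mu(G)$ with $v_\mu\in C_c^\infty(\R^n)[[t]]$. Since
$P_\mu$ is the closure of its interior, all derivatives of $a_\mu$ and $v_\mu(G)$ agree on it. Let $N'$ be
the interior of $\bigcup P_\mu$, and let $d(m)=\max\{|a_\mu^0(m)|;\ m\in P_\mu\}$. On $P_\mu$ the function
$d$ is comparable to $|v^0_\mu(G^0)|$. Applying the derivations $\pa/\pa G_j$ of $\OO$ to
$a_\mu-a_{\mu'}$, we get
\begin{equation}\label{jets}
\pa^\gamma(v_\mu-v_{\mu'})(G^0(m))=O(d(m)^\infty),\qquad m\in P_\mu\cap P_{\mu'},
\end{equation}
for all $\gamma$.

Let $B\subset\R^n$ be an open ball of radius $\rho$ and $C$ a connected component of
$N'\cap(G^0)^{-1}(B)$. Any two sectors meeting $C$ are joined by a chain of sectors, of bounded length, in
which neighbors have a common point in $C$. Each $v_\mu^0$ varies by $O(\rho)$ on $B$. Hence, with a
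constant $A\geq1$ independent of $B$ and $C$,
\begin{equation}\label{harnack}
\sup_Cd\le A(\inf_Cd+\rho).
\end{equation}

Take a periodic partition of unity on $\R^n$ subordinate to balls of radius $1$. Rescaling gives, for each
$k\in\Z$, a partition $\{\psi_{kl}\}_l$ subordinate to balls $B_{kl}$ of radius $\rho_k=2^{-k}$. Select
those components $C$ over the $B_{kl}$ which contain a point with $2A\rho_k\le d\le4A\rho_k$. By
(\ref{harnack}), on a selected component $\rho_k\le d\le A(4A+1)\rho_k$. To such a component we attach the
section of $\OO$ equal to $\psi_{kl}(G)$ on $C$ and to zero elsewhere. On $N'\setminus\Sigma$ these sections
form a locally finite family of bounded multiplicity, and the leading term of their sum is at least $1$.
Dividing by the sum, we obtain a partition of unity $\{\varphi_C\}\subset\OO$ on $N'\setminus\Sigma$. Each
derivative of $\varphi_C$ is bounded by a constant times a negative power of $d$, uniformly in $C$.

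For each selected $C$ choose a sector $P_{\mu(C)}$ meeting it, and put
$$
a=\sum_C\varphi_C\,v_{\mu(C)}(G)\quad\mbox{on } N'\setminus\Sigma .
$$
Let $P_\mu$ be any sector meeting $C$. By (\ref{jets}) and Taylor's formula, applied along a chain, all
derivatives of $v_{\mu(C)}-v_\mu$ are $O(\rho_k^\infty)$ on $B_{kl}$. So all derivatives of $a-a_\mu$ are
$O(d^\infty)$ on $P_\mu$. The same is true of the differences $a_\mu-a_{\mu'}$, so the estimate holds locally
on the whole domain of $a_\mu$ in $N'$. Thus $a-a_\mu$, extended by zero, is smooth and flat along $\Sigma$.
\end{proof}

\begin{propn}\label{propnu}
There is a family of germs $\nu(p)\in\QQ_p$, $p\in M$, such that for every chart $z$ the map
$p\mapsto\sigma_z(p)-\nu(p)$ is a section of $\QQ$.
\end{propn}

\begin{proof}
It is enough to find such a family $\nu_B$ on $(F^0)^{-1}(B)$ for some ball $B$ around each $c\in\R^{n'}$.
Indeed, if $\{\chi_j\}$ is a partition of unity on $\R^{n'}$ subordinate to such balls $B_j$, then the
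$\chi_j(F)$ are global sections of $\OO$, and $\nu=\sum\chi_j(F)\nu_{B_j}$ is as required.

Fix $c$, and let $a$ be given by Lemma \ref{lemwhitney}. By Lemma \ref{lemdiv}, $a-a_\mu$ is divisible by all
powers of $a_\mu$. So on some neighborhood of $K$ we have (\ref{fibre}), $\{a^0=0\}=\Sigma$, and
$S(a)-S(a_\mu)\in t\OO$.

Choose a compact neighborhood $W$ of $K$ in $\tZ$ and a closed disc bundle $\Delta$ over $W$, so small that
$\Delta$ lies in that neighborhood and $F^0\ne c$ on $\Delta|_{\pa W}$. Let $H\subset\Delta$ be the sphere
bundle. The compact sets $H\cap\Lambda^\pm$ have disjoint open neighborhoods $H^\pm$ in $H$. By (\ref{fibre})
and the properness of $F^0$ on $\tZ$, there is a ball $B\ni c$ which misses the images under $F^0$ of
$$
\tZ\setminus\mathrm{int}\,W,\qquad \Delta|_{\pa W},\qquad H\setminus(H^+\cup H^-).
$$
We now restrict everything to the preimage of $B$.

The function equal to $S(a)$ inside $\Delta$ and to $0$ outside defines a section $s$ of $\QQ$ on $N$. In
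$N\setminus\tZ$ its support lies in the union of the two sets $H^\pm\cup(\Lambda^\pm\cap\Delta)$, which are
closed and disjoint there. Put
$$
\tilde\nu(m)=s_m\quad\mbox{for } m\in\bigl(H^+\cup(\Lambda^+\cap\Delta)\bigr)\setminus\tZ,
\qquad \tilde\nu(m)=0\quad\mbox{otherwise}.
$$
Then $\tilde\nu$ is a section of $\QQ$ on $N\setminus\tZ$. Near a point of $\tZ$ it coincides, modulo $t\OO$,
with the contribution of the corresponding sheet to $\sigma_z$, for any chart $z$.

Define $\nu_B(p)=\sum_{\pi(m)=p}\tilde\nu(m)$. As $\Delta$ is compact, $p$ has finitely many preimages in
$\Delta$, and near $p$ only small neighborhoods of them contribute. The preimages outside $\tZ$ contribute
sections of $\QQ$. Those in $\tZ$ correspond to all the sheets through $p$, and cancel the terms of $\sigma_z$
belonging to these sheets. A sheet with $p\notin Z_i$ contributes to $\sigma_z$, near $p$, the section $S(a)$ of
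$\QQ$ if $p\in\Lambda^+$, and zero otherwise. So $\sigma_z-\nu_B$ is a section near $p$.
\end{proof}

\subsection{Gluing}

\begin{thm}\label{thmglue}
A tame nondegenerate polarization has a polarized quantization $(\A,\iota)$ such that
\begin{equation}\label{loworder}
f*g=fg+\frac t2\{f,g\}\bmod t^2,\qquad [f,g]=t\{f,g\}\bmod t^3 .
\end{equation}
If $Z=\emptyset$, one can take for $\iota$ the inclusion.
\end{thm}

\begin{proof}
Choose a locally finite good covering $\{U_\alpha\}$ of $M$, with charts $z_\alpha$, so fine that
$\sigma_{z_\alpha}-\nu$ is represented by some $\tau_\alpha\in t\MM(U_\alpha)$. On dense open sets, define
$$
\lambda_\alpha=\kappa_{z_\alpha}\circ\exp\ad\tau_\alpha:\KK\to\A_{z_\alpha},\qquad
g_{\alpha\beta}=\lambda_\alpha\lambda_\beta^{-1}.
$$
At each $p\in U_\alpha\cap U_\beta$ we have
\begin{equation}\label{tau}
\tau_\alpha-\tau_\beta\in\sigma_{z_\alpha}(p)-\sigma_{z_\beta}(p)+t\OO_p .
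\end{equation}
By Proposition \ref{propcomp}, $g_{\alpha\beta}$ extends to an equivalence of pairs on $U_\alpha\cap U_\beta$,
equal to $1$ modulo $t^2$. The cocycle condition holds on a dense set, hence everywhere. We obtain a sheaf of
algebras $\A$, a homomorphism $\iota:\OO\to\A$, and isomorphisms $j_\alpha:\A|_{U_\alpha}\to\A_{z_\alpha}$.

Let $\{\rho_\alpha\}$ be a partition of unity. The map $\sum\rho_\alpha j_\alpha$ identifies $\A$ with $\CM$. It
differs from each $j_\alpha$ by a series of differential operators equal to $1$ modulo $t^2$. So $\A$ is a
star-product satisfying (\ref{loworder}). If $Z=\emptyset$, take regular charts and $\tau_\alpha=0$. Then each
$j_\alpha\iota$ is the inclusion, and so is $\sum\rho_\alpha j_\alpha\iota$.
\end{proof}

\section{A formula for the Fedosov class}

\subsection{Deligne's classes}

We use the following facts, see \cite{De}, \cite{GR}, \cite{Ne}. The \v Cech differential on a good covering is
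denoted by $\check\delta$. The signs $\pm$ are universal and depend only on conventions.

\begin{itemize}
\item[(D1)] Locally, each self-equivalence of a star-product $\A$ is $\exp\ad b$, with $b$ unique modulo $\Ct$.
If $\A'$ is obtained by regluing $\A$ with a cocycle $\exp\ad b_{\alpha\beta}$, where the $b_{\alpha\beta}$
commute, then $\theta(\A')-\theta(\A)=\pm[\check\delta b]$.

\item[(D2)] Let $E_\alpha=t\pa_t+\xi_\alpha+O(t)$ be local derivations of $\A$, where $\xi_\alpha$ is a vector
field with $L_{\xi_\alpha}\omega_0=\omega_0$ and $O(t)$ is a series of differential operators on $M$. Then
$E_\alpha-E_\beta=\ft\ad\hat h_{\alpha\beta}$ for some sections $\hat h_{\alpha\beta}$ of $\A$, and
$[\check\delta\hat h]=\pm t^2\pa_t\theta(\A)$.

\item[(D3)] If $\A$ satisfies (\ref{loworder}), then $\theta(\A)-\ft[\omega]$ is divisible by $t$.
\end{itemize}

\subsection{The class of the glued star-product}

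\begin{thm}\label{thmclass}
The star-product constructed in Theorem \ref{thmglue} has $\theta(\A)=\ft[\omega]$.
\end{thm}

\begin{proof}
For the chart $z_\alpha$, let $E_\alpha=t\pa_t+\xi_\alpha$, where the formal vector field $\xi_\alpha$ is
determined by
$$
E_\alpha x_i=\tfrac12x_i,\quad E_\alpha y_i=\tfrac12y_i\quad(i\in I),\qquad
E_\alpha x_i=0,\quad E_\alpha y_i=y_i\quad(i\notin I).
$$
This is a derivation of $\A_{z_\alpha}$ of the kind considered in (D2). Since $E_\alpha q_i=q_i$, it preserves
$\OO$ and $\FF$. From $E_\alpha\omega=\omega$ we get
$$
d(i_{\xi_\alpha}\omega)=\omega-t\pa_t\omega=-t^2\pa_t(\omega/t).
$$
Hence $E_\alpha-E_\beta=\{h_{\alpha\beta},\cdot\}$ on functions, for some $h_{\alpha\beta}\in\FF$, and
$[\check\delta h]=\pm t^2\pa_t(\ft[\omega])$. The sign is that of (D2), because the two constructions coincide
modulo $t$.

We have $E_\alpha\vartheta_i=0$ and $E_\alpha q_i=q_i$. So the same operator $E_\alpha$ is a derivation of the
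Moyal product of the regular chart (\ref{angles}) with $\epsilon=0$, that is, a derivation of $\KK$. On
$\FF\subset\KK$ it acts as it does on functions. Comparing values on the coordinates of that chart, we find
$$
\kappa_{z_\alpha}^{-1}E_\alpha\kappa_{z_\alpha}=E_\alpha,\qquad
E_\alpha-E_\beta=\ft\ad h_{\alpha\beta}\quad\mbox{on }\KK.
$$
As $\tau_\alpha$ and $E_\alpha\tau_\alpha$ commute, it follows that
$\lambda_\alpha^{-1}E_\alpha\lambda_\alpha=E_\alpha+\ad(E_\alpha\tau_\alpha)$.

Identify $\A$ with $\KK$ on a dense open set by means of the $\lambda_\alpha$. There the local derivations
$j_\alpha^{-1}E_\alpha j_\alpha$ of $\A$ have differences $\ft\ad\hat h_{\alpha\beta}$, where
$$
\hat h_{\alpha\beta}=h_{\alpha\beta}+tE_\alpha\tau_\alpha-tE_\beta\tau_\beta .
$$
We claim that $\hat h_{\alpha\beta}$ extends to a section of $\A$ on $U_\alpha\cap U_\beta$. Since
$[\tau_\alpha,h_{\alpha\beta}]=-t(E_\alpha-E_\beta)\tau_\alpha$, we have
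$$
\lambda_\alpha(\hat h_{\alpha\beta})=
\kappa_{z_\alpha}\bigl(h_{\alpha\beta}+tE_\beta(\tau_\alpha-\tau_\beta)\bigr).
$$
By (\ref{tau}), the coefficients of this series are meromorphic. By (D2), the same derivation has a smooth
generator. The difference of the two generators is central on a dense open set, so its differential vanishes
there. Lemma \ref{lemdiv} b) proves the claim.

Clearly $\check\delta\hat h=\check\delta h$. So $\theta(\A)-\ft[\omega]$ does not depend on $t$, and it vanishes
by (D3).
\end{proof}

Theorems \ref{thmglue} and \ref{thmclass} together give Theorem \ref{th1}.

\subsection{Classification and integrable systems}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $(\A_0,\iota_0)$ be the quantization just constructed. By Proposition \ref{propcomp}, every polarized
quantization is locally equivalent to it. If $\exp\ad b$ fixes $\iota_0(\OO)$ pointwise, then its logarithm
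$\ad b$ kills all $\iota_0(q_i)$, and so $b\in\iota_0(\OO)$. Thus the sheaf of self-equivalences of
$(\A_0,\iota_0)$ is the abelian sheaf $\OO/\Ct$. Regluing gives a bijection between $H^1(M,\OO/\Ct)$ and the set
of equivalence classes. With the sign of $\cl$ chosen suitably, (\ref{formula}) is (D1). The last statement
follows because $\theta$ is a complete invariant and the image of $\delta$ is the kernel of
$H^2(M,\Ct)\to H^2(M,\OO)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Recall that a singular point $p$ of corank $r$ is nondegenerate if the transverse Hessians of those linear
combinations of the $F_k$ which are critical at $p$ span a Cartan subalgebra of $\mathfrak{sp}(2r,\R)$.
Eliasson's theorem, \cite{El} (see also \cite{MV}, \cite{MZ}, \cite{VW}), provides near such a point a chart for
$\omega_0$, independent of $t$ and with $I=I(p)$ of cardinality $r$, such that $\{F_k,q_i\}=0$ for all $k,i$.

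By Lemma \ref{lemO}, $dF=J\,dq$ for a smooth matrix $J$. If $J(p)$ were singular, some nontrivial combination of
the $F_k$ would have zero differential and zero transverse Hessian at $p$, contrary to nondegeneracy. So $F$ and
$q$ have the same centralizer near $p$. Near a regular point, $F$ is a part of a Darboux chart. Therefore the
centralizer $\OO$ of $F$ in $\CM$ is a tame nondegenerate polarization of $\omega_0$. Take
$\widehat F_k=\iota(F_k)$, with $\iota$ from Theorem \ref{th1}, and transport these elements by an equivalence to
the given star-product.
\end{proof}

\section{An integrable system without quantization}

\subsection{The classical system}

In this section $x_1,x_2,y_1,y_2$ are the standard coordinates on $T^*\C^2$. Put
$$
s=x_1+x_2,\qquad u=\frac{x_1^2x_2^3}{s^{10}},\qquad w=\frac{2x_1-3x_2}{6s^2},
$$
and consider the vector fields
$$
V=x_1(7x_2-3x_1)\pa_{x_1}+x_2(2x_2-8x_1)\pa_{x_2},\qquad
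Y=(3x_2-7x_1)\pa_{x_1}+(2x_1-8x_2)\pa_{x_2}.
$$
The symbol of $V$ is $f$. If $\ell$ is the symbol of $Y$, then $g=x_1s^4\ell^3$. One has $Vs=(2x_2-3x_1)s$ and
$Ys=-5s$, from which
$$
Vu=0,\qquad Vw=1,\qquad Yu=\frac{6s^2}{x_1x_2}\,u,\qquad Yw=0 .
$$
So $(u,w)$ are local coordinates where $x_1x_2s\neq0$, and in these coordinates
\begin{equation}\label{UV}
V=\pa_w,\qquad U:=\frac{x_1x_2}{6s^2}\,Y=u\pa_u .
\end{equation}
The polynomial $g$ is the symbol of $216\,u^{-1}U^3$, which commutes with $V$. Hence $\{f,g\}=0$.

The polynomial $f$ is linear in $y$ with coprime coefficients, so it is irreducible. It does not divide $g$, whose
irreducible factors have degree at most two. Thus $f,g$ is a homogeneous regular sequence, and the map $(f,g)$ is
flat.

\subsection{Commuting differential operators}

The obstruction comes from the different multiplicities, $2$ and $3$, of the two components of $\{u=0\}$.

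\begin{lemma}\label{lemop}
Let $L=V+\phi$, where $\phi$ is a linear form in $x_1,x_2$. Let $D$ be a differential operator of order at most
$3$ with polynomial coefficients, homogeneous with respect to dilations of $\C^2$. If $[L,D]=0$, then $D=cL^l$ for
some $c\in\C$ and $l\geq 0$.
\end{lemma}

\begin{proof}
Suppose $D\ne0$. We work on the real quadrant $x_1,x_2>0$. The forms $7x_2-3x_1$ and $2x_2-8x_1$ are independent,
so $V\rho=\phi\rho$ for some $\rho=x_1^\alpha x_2^\beta$ with $\alpha,\beta\in\C$. Then $L=\rho^{-1}V\rho$. The
operator $\rho D\rho^{-1}$ is homogeneous, has rational coefficients, and commutes with $V$. Write it as
$\sum_{k+l\le3}c_{kl}U^kV^l$. By (\ref{UV}), $Vc_{kl}=0$.

Each level set of $u$ in the quadrant meets each ray from the origin exactly once, so it is connected. Hence
$c_{kl}$ is a function of $u$. Being homogeneous and rational, it is a constant times $u^m$ with $2m,3m\in\Z$,
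that is, with $m\in\Z$. The degrees of $u$, $U$ and $V$ are $-5$, $0$ and $1$, so $l-5m$ is the degree of $D$. As
$0\le l\le3$, this determines both $l$ and $m$. Therefore
$$
\rho D\rho^{-1}=u^mP(U)V^l,
$$
where $P$ is a polynomial of degree $k\leq3-l$.

Up to a nonzero constant, the principal symbol of $D$ is
$$
x_1^{2m+k}\,x_2^{3m+k}\,s^{-10m-2k}\,\ell^kf^l .
$$
Neither $\ell$ nor $f$ is divisible by $x_2$ or $s$. So $3m+k\ge0$ and $5m+k\le0$. Either $m=k=0$, which is the
assertion, or $m=-1$, $k=3$, $l=0$.

In the second case $D=\rho^{-1}u^{-1}P(U)\rho$, with $P$ cubic, takes polynomials to polynomials. Near a general
point of the line $x_2=0$,
$$
U=\bigl(\tfrac13+O(x_2)\bigr)x_2\pa_{x_2}+O(x_2)\pa_{x_1},\qquad\mbox{so}\qquad
D(x_2^j)=u^{-1}x_2^j\Bigl(P\bigl(\tfrac{\beta+j}{3}\bigr)+O(x_2)\Bigr).
$$
The function $u^{-1}$ has a pole of order $3$ on this line. Taking $j=0,1,2$, we see that the three roots of $P$
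are $\beta/3$, $(\beta+1)/3$ and $(\beta+2)/3$. Near a general point of the line $x_1=0$,
$$
U=\bigl(\tfrac12+O(x_1)\bigr)x_1\pa_{x_1}+O(x_1)\pa_{x_2},
$$
and $u^{-1}$ has a pole of order $2$. Applying $D$ to $1$ and $x_1$, we see that $\alpha/2$ and $(\alpha+1)/2$ are
roots of $P$. But no two of the three roots differ by $1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{th3}}

Replace the Moyal product on $\C[[x,y,t]]$ by the equivalent normally ordered product, in which $y_i$ stands for
$-t\pa_{x_i}$. Give $x_i$, $y_i$ and $t$ the bidegrees $(1,0)$, $(0,1)$ and $(1,1)$. The product respects
bidegrees. An element of bidegree $(i,j)$ has the form $t^jD$, where $D$ is a polynomial differential operator of
order at most $j$, homogeneous of degree $i-j$. Order the bidegrees first by $j$ and then by $i$. This is a
well-ordering compatible with addition. So every nonzero series has a lowest component, and the lowest components
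of commuting series commute.

Suppose that $\hat f=f+O(t)$ and $\hat g=g+O(t)$ commute. The bidegrees of $f$ and $g$ are $(2,1)$ and $(8,3)$. The
only multiples of $t$ of bidegree below $(2,1)$ are its scalar multiples. After subtracting one of them, the lowest
component of $\hat f$ is $-tL$, with $L$ as in Lemma \ref{lemop}.

The lowest component of $\hat g$ is $t^jD$ with $j\le3$, and $[L,D]=0$. By the lemma it equals $c\,t^{j-l}(-tL)^l$,
where $c\ne0$ and $l\le j$. If $l=j$, its reduction $cf^l$ modulo $t$ would be a component of $g$, which is false.
So $l<j$. Then $\hat g-c\,t^{j-l}\hat f^{\,l}$ is again a lift of $g$ commuting with $\hat f$, and its lowest
bidegree is strictly greater. This step can be repeated indefinitely. But the lowest bidegree is always one of the
finitely many pairs $(j+l,j)$ with $0\le l<j\le3$, a contradiction.

Finally, any smooth or holomorphic star-product is equivalent to the Moyal product near the origin, and passing to
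Taylor series at the origin is a homomorphism to $\C[[x,y,t]]$. This gives the last assertion of the theorem. \qed

\end{document}
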